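\documentclass[oneside, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, tikz-cd}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\GG}{G}
\DeclareMathOperator{\SL}{SL}
\newcommand{\inv}{^{-1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the Horrocks theorem for simply-laced $K_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
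\begin{abstract}
We give a short proof of the theorem of Lavrenov and Sinchuk that even orthogonal
Steinberg groups satisfy the analogue of Horrocks theorem. The proof consists in
deforming galleries in the affine flag space over a local ring. It works for all
simply-laced root systems of rank at least $3$ and all commutative rings that have
no residue field with two elements.
\end{abstract}
\maketitle

\section{Introduction}
Quillen's solution~\cite{Qu76} of Serre's problem on projective modules combines a
local-global principle with a theorem of G.~Horrocks~\cite{Ho64} about vector bundles
on the projective line over a local ring. Both statements have counterparts in
unstable K-theory. In the linear case these were found by A.~Suslin~\cite{Su77} for
$\K_1$ and by M.~Tulenbaev~\cite{Tu83} for $\K_2$.

Let $\Phi$ be an irreducible root system and $R$ a commutative ring. The group
$\K_2(\Phi,R)$ is the kernel of the natural map $\pi$ from the Steinberg group
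$\St(\Phi,R)$ to the simply-connected Chevalley group $\GG(\Phi,R)$. Likewise,
$\KO_2(2\ell,R)$ is the kernel of $\St(\rD_\ell,R)\to\mathrm{O}_{2\ell}(R)$.

A.~Lavrenov and S.~Sinchuk established the local-global principle for simply-laced
Steinberg groups in~\cite{LS17}. In~\cite[Theorem~1]{LS20} they proved the Horrocks
theorem for $\Phi=\rD_\ell$, $\ell\geq 7$, over rings in which $2$ is invertible.
Their argument follows Tulenbaev's plan. It requires relative Steinberg groups,
stability for orthogonal $\K_3$, the fundamental theorem for Grothendieck--Witt
groups, and a long verification that explicit formulae define an action of a
Steinberg group on a set of triples. By a refinement of the same plan,
Sinchuk~\cite[Theorem~4.2]{S24} later treated the types $\rA_{\geq4}$, $\rD_{\geq5}$,
$\rE_6$, $\rE_7$ over domains, with no assumption on~$2$.

The purpose of this note is to prove the following result without any of these tools.

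\begin{maintheorem}[Horrocks theorem for simply-laced $\K_2$]\label{thm:main}
Let $\Phi$ be an irreducible simply-laced root system of rank $\ell\geq3$, and let
$A$ be a commutative ring none of whose residue fields is $\mathbb{F}_2$. Then
\[\begin{tikzcd}
\St(\Phi,A)\arrow{r}{i_+}\arrow{d}[swap]{i_-} & \St(\Phi,A[X])\arrow{d}{j_+}\\
\St(\Phi,A[X\inv])\arrow{r}{j_-} & \St(\Phi,A[X,X\inv])
\end{tikzcd}\]
is a pullback square of injective homomorphisms. The same is true for the functor
$\K_2(\Phi,-)$ and, when $\Phi=\rD_\ell$, for the functor $\KO_2(2\ell,-)$.
\end{maintheorem}

The hypothesis on $A$ holds if $2\in A^\times$, so Theorem~\ref{thm:main} contains
\cite[Theorem~1]{LS20}. It also covers the types $\rA_3$, $\rD_4$ and $\rE_8$. Unlike
\cite{Tu83,S24}, it says nothing about rings with residue field $\mathbb{F}_2$.

Here is an outline of the argument. As in~\cite{LS20}, the local-global principle
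reduces the problem to a local ring $A$. This principle is the only result we use
beyond textbook facts on Chevalley and Coxeter groups. Let $\cC$ be the set of cosets
of the negative Iwahori subgroup in the elementary group over $A[X,X\inv]$. It is a
chamber system, and the Birkhoff decomposition over the residue field assigns a height
to each chamber. Galleries of height zero are words in the generators of
$\St(\Phi,A[X])$, and homotopies between them that stay at height zero are
consequences of the Steinberg relations. On the other hand, a relation in
$\St(\Phi,A[X,X\inv])$ yields a homotopy in $\cC$ (Proposition~\ref{prop:lift}).
So it suffices to push homotopies down to height zero. By Theorem~\ref{thm:descent}
this is a question about residues of rank at most $3$, and it is settled by one
calculation with unitriangular $4\times4$ matrices (Lemma~\ref{lem:UT}).

The technique is borrowed from the theory of buildings. The link between presentations
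of unipotent groups and homotopies of galleries, as well as Lemma~\ref{lem:UT} for
fields, is due to J.~Tits~\cite{Ti86}. Theorem~\ref{thm:descent} is a variant of the
filtration criterion of A.~Devillers and B.~M\"uhlherr~\cite[Theorem~3.14]{DM07}.
Chamber systems of Kac--Moody groups over local rings were studied by T.~Marquis and
B.~M\"uhlherr~\cite{MM25}. The work closest to ours in method is that of
R.~Corveleyn~\cite{Co26}, who applies the filtration criterion over local B\'ezout
domains to obtain presentations of Borel subgroups. Over such rings the chamber system
is a building and hence is simply connected. Our contribution is the observation that,
over an arbitrary local ring, Proposition~\ref{prop:lift} can take the place of simple
connectedness, and that the outcome is the Horrocks theorem. Everything we take from
these four papers is proved below.

\section{Preliminaries}
From now on $\Phi$ is irreducible and simply-laced of rank $\ell\geq3$, and
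$(\alpha,\alpha)=2$ for $\alpha\in\Phi$. Rings are commutative and unital.

\subsection{Steinberg groups}
The group $\St(\Phi,R)$ has generators $x_\alpha(f)$, where $\alpha\in\Phi$, $f\in R$,
and relations
\begin{align}
x_\alpha(f)\,x_\alpha(f')&=x_\alpha(f+f'),\tag{R1}\label{R1}\\
[x_\alpha(f),x_\beta(f')]&=x_{\alpha+\beta}(N_{\alpha\beta}ff')
 &&\text{if }\alpha+\beta\in\Phi,\tag{R2}\label{R2}\\
[x_\alpha(f),x_\beta(f')]&=1
 &&\text{if }\alpha+\beta\notin\Phi\cup\{0\},\tag{R3}\label{R3}
\end{align}
where $N_{\alpha\beta}=\pm1$ are the structure constants. The elements
$t_\alpha(f)=\pi(x_\alpha(f))$ generate the elementary group $\E(\Phi,R)$. It contains
the split torus $T(R)$, which acts on the root subgroups through the roots. We use the
following standard properties of Chevalley groups, see~\cite{St67,VP}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For any positive system $\Phi^+$ the map $\pi$ is injective on
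$\langle x_\alpha(f)\mid\alpha\in\Phi^+,\ f\in R\rangle$. The image of this subgroup
meets the opposite Borel subgroup trivially.
\item\label{C2} For $u\in R^\times$ conjugation by
$t_\alpha(u)t_{-\alpha}(-u\inv)t_\alpha(u)$ acts on the torus as the reflection
$s_\alpha$ and sends $t_\beta(f)$ to $t_{s_\alpha\beta}(\pm u^{-(\beta,\alpha)}f)$.
\item\label{C3} Let $\beta_1,\dots,\beta_r$ be a basis of a subsystem whose components
have type $\rA$. There is a homomorphism, natural in $R$, from the corresponding
product of groups $\SL_m(R)$ to $\GG(\Phi,R)$ that sends the elementary transvections
next to the diagonal to the elements $t_{\pm\beta_j}(f)$. It sends diagonal matrices
to $T(R)$ and is injective on upper unitriangular matrices.
\end{enumerate}

\begin{theorem}[{Local-global principle, \cite[Theorem~2]{LS17}}]\label{thm:lg}
Let $A$ be any ring and let $g\in\St(\Phi,A[X])$ become trivial at $X=0$. If the image
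of $g$ in $\St(\Phi,A_M[X])$ is trivial for every maximal ideal $M$ of $A$, then $g=1$.
\end{theorem}

\subsection{Affine roots}
An \emph{affine root} is an expression $a=\alpha+n\delta$ with $\alpha\in\Phi$,
$n\in\ZZ$. We call $\alpha$ its \emph{gradient}. For $\xi\in A$ put
\[x_a(\xi)=x_\alpha(\xi X^n),\qquad t_a(\xi)=t_\alpha(\xi X^n).\]
Let $\alpha_1,\dots,\alpha_\ell$ be simple roots of $\Phi$ and $\alpha_0$ the lowest
root. Set $I=\{0,\dots,\ell\}$, $a_0=\alpha_0+\delta$, and $a_i=\alpha_i$ for $i\neq0$.
We write $a>0$ if $n>0$, or if $n=0$ and $\alpha>0$. Equivalently, $a$ is a nonnegative
combination of the $a_i$. All coefficients of $\delta$ in the basis $(a_i)$ are at
least $1$.

The affine Weyl group $W$ is the Coxeter group generated by the reflections
$s_i\colon a\mapsto a-(\alpha,\alpha_i)a_i$, $i\in I$. It fixes $\delta$. We write
$|w|$ for the length of $w$, and $W_J=\langle s_j\mid j\in J\rangle$ for
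$J\subseteq I$. The following facts can be found in~\cite[Chapters~2, 3, 10]{AB08}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The reflection $s_i$ permutes the positive affine roots other than
$a_i$. One has $|ws_i|>|w|$ if and only if $wa_i>0$. Each left coset of $W_J$ has a
unique shortest element $w$, characterized by $wa_j>0$ for all $j\in J$.
\item\label{W2} The half-apartment $D(a)=\{w\in W\mid w\inv a<0\}$ is connected: any
two of its elements are joined inside it by a chain of moves $w\mapsto ws_i$.
\item\label{W3} $W$ contains the translation
$\alpha+n\delta\mapsto\alpha+(n-(\lambda,\alpha))\delta$ for every $\lambda\in\ZZ\Phi$.
\end{enumerate}

\subsection{Chamber systems}
A \emph{chamber system} is a set $\cC$ with equivalence relations $\sim_i$, $i\in I$.
A \emph{gallery} is a sequence $c_0\sim_{i_1}c_1\sim_{i_2}\dots\sim_{i_r}c_r$. The
\emph{types} $i_1,\dots,i_r$ of its steps are part of the data, and consecutive
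chambers may coincide. A gallery is \emph{closed} if $c_0=c_r$. A \emph{short loop} is
a closed gallery in which at most two types occur. Two galleries are \emph{homotopic}
if one can be turned into the other by inserting and deleting short loops. Since a
step followed by its reverse is a short loop, the homotopy classes $[\gamma]$ form a
groupoid under concatenation.

For $J\subseteq I$ the \emph{$J$-residue} of a chamber is the set $\cR$ of chambers
that can be reached from it by galleries with types in $J$. Its \emph{rank} is $|J|$.
For a subset $Y$ of a $J$-residue, galleries and homotopies \emph{in $Y$} may use only
chambers from $Y$ and types from $J$. We call $Y$ \emph{simply connected} if any two of
its chambers are joined by a gallery in $Y$ and every closed gallery in $Y$ is
homotopic in $Y$ to a gallery of length zero.

\section{An injectivity theorem for chamber systems}
Let $\cC$ be a chamber system with a \emph{height} function $h\colon\cC\to\ZZ_{\geq0}$.
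For a residue $\cR$ put $\cR_n=\{c\in\cR\mid h(c)\leq n\}$, and let $\cR^\circ$ be the
set of chambers of $\cR$ of least height. Consider two conditions.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For every $J$-residue $\cR$ and every non-minimal value $n$ of $h$ on
$\cR$ there is $i\in J$ such that each chamber of height $n$ in $\cR$ is $i$-adjacent
to a chamber of smaller height.
\item\label{F2} For every residue $\cS$ of rank $\leq3$ the set $\cS^\circ$ is simply
connected.
\end{enumerate}

\begin{theorem}[cf.~\cite{DM07}]\label{thm:descent}
Assume \ref{F1} and \ref{F2}, and let $\cR$ be any residue.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item A gallery in $\cR_n$ with ends in $\cR^\circ$ is homotopic in $\cR_n$ to a
gallery in $\cR^\circ$.
\item Two galleries in $\cR^\circ$ that are homotopic in $\cR$ are homotopic in
$\cR^\circ$.
\end{enumerate}
\end{theorem}
\begin{proof}
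Let $\cS$ be a residue of rank $\leq3$. By \ref{F1} one can descend from any chamber of
$\cS$ to $\cS^\circ$. So by \ref{F2} each nonempty set $\cS_m$ is connected.

Let $n$ be a non-minimal value of $h$ on $\cR$, and take $i$ as in \ref{F1}. For each
$c\in\cR_n$ choose $c'\in\cR_{n-1}$ with $c'\sim_ic$, taking $c'=c$ if $h(c)<n$. Let
$e=(c\sim_jd)$ be a step in $\cR_n$ and $\cS$ the $\{i,j\}$-residue of $c$. Choose a
gallery $\rho(e)$ from $c'$ to $d'$ in $\cS_{n-1}$, taking $\rho(e)=e$ if $e$ lies in
$\cR_{n-1}$. By concatenation, $\rho$ sends galleries in $\cR_n$ to galleries in
$\cR_{n-1}$, and it fixes those that already lie in $\cR_{n-1}$.

The galleries $\rho(e)$ and $c'\sim_ic\sim_jd\sim_id'$ differ by a short loop. Hence a
gallery $\gamma$ in $\cR_n$ with ends in $\cR_{n-1}$ is homotopic in $\cR_n$ to
$\rho(\gamma)$. Induction on $n$ gives (1) for all residues. Together with \ref{F2},
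this shows that each nonempty $\cS_m$ is simply connected if $\cS$ has rank $\leq3$.

Now let $\gamma$ be a short loop in $\cR_n$ with types $j,j'$. Then $\rho(\gamma)$ is a
closed gallery in $\cS_{n-1}$ for an $\{i,j,j'\}$-residue $\cS\subseteq\cR$, so it is
null-homotopic in $\cR_{n-1}$. Thus $\rho$ takes galleries homotopic in $\cR_n$ to
galleries homotopic in $\cR_{n-1}$. Every homotopy in $\cR$ takes place in some
$\cR_n$, and (2) follows by descending induction.
\end{proof}

\section{Elementary calculations with root subgroups}

\subsection{The subgroup generated by positive affine roots}\label{sec:U}
Let $A$ be any ring, and consider one of the groups $\E(\Phi,A[X,X\inv])$ and
$\St(\Phi,A[X])$. Write $U_a$ for its root subgroup $t_a(A)$ or $x_a(A)$, respectively.
In the second group this makes sense for $a=\alpha+n\delta$ with $n\geq0$. Put
\[U=\langle U_a\mid a>0\rangle,\qquad V_i=\langle U_a\mid a>0,\ a\neq a_i\rangle.\]
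The next lemma is well known, cf.~\cite[\S~4]{MM25}.

\begin{lemma}\label{lem:U}
\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $U$ is generated by the subgroups $U_{a_i}$, $i\in I$.
\item $V_i$ is normalized by $U_{a_i}$ and $U_{-a_i}$, and so $U=V_iU_{a_i}$. In
$\St(\Phi,A[X])$ we assume here that $i\neq0$.
\end{enumerate}
In $\E(\Phi,A[X,X\inv])$ the same holds with the signs of all affine roots reversed.
\end{lemma}
\begin{proof}
Let $j$ be a neighbour of $i$ in the affine Dynkin diagram. Apart from $a_i$, the
positive affine roots with gradient $\pm\alpha_i$ are
\begin{equation}\label{eq:split}
n\delta+a_i=(a_i+a_j)+(n\delta-a_j),\qquad n\delta-a_i=a_j+(n\delta-a_i-a_j),
\end{equation}
where $n\geq1$. The four summands are positive affine roots with gradients different
from $\pm\alpha_i$. Note also that $U_{a+b}\subseteq\langle U_a,U_b\rangle$ by
\eqref{R2} whenever $a$, $b$, $a+b$ are affine roots.

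(1) Let $b=\sum m_ia_i>0$ be non-simple, with gradient $\beta=\sum m_i\alpha_i$. Since
$(\beta,\beta)>0$, some $(\beta,\alpha_i)$ equals $1$ or $2$. In the first case
$b=a_i+s_ib$, and in the second case \eqref{eq:split} applies. So $b$ is a sum of two
positive affine roots, and we conclude by induction on $\sum m_i$.

(2) By \eqref{eq:split}, $V_i$ is generated by the $U_b$ with $b>0$ of gradient
different from $\pm\alpha_i$. If for such $b$ the sum $b\pm a_i$ is an affine root, then
it equals $s_ib$, which is positive and different from $a_i$. Now apply \eqref{R2} and
\eqref{R3}.

The proof for negative roots is identical.
\end{proof}

\begin{corollary}\label{cor:decomp}
One has $\St(\Phi,A[X])=U\cdot i_+(\St(\Phi,A))$.
\end{corollary}
\begin{proof}
For each $i\neq0$ the right-hand side equals $V_i\cdot i_+(\St(\Phi,A))$. Hence it is
stable under left multiplication by $U$ and by all $U_{-a_i}$, $i\neq0$. These
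subgroups generate $\St(\Phi,A[X])$.
\end{proof}

\subsection{A presentation of the unitriangular group}
The following lemma is the only place where the assumption on residue fields is used.
It is a special case of~\cite[Theorem~A]{Co26}. We prove it by an interchange argument
in the style of Eckmann and Hilton. Let $E_{pq}$ denote the matrix units.

\begin{lemma}\label{lem:UT}
Let $A$ be a local ring whose residue field is not $\mathbb{F}_2$. Let $H$ be the group
with generators $e_p(\xi)$, where $p\in\{1,2,3\}$ and $\xi\in A$, subject to all
relations that involve at most two values of $p$ and hold for the matrices
$1+\xi E_{p,p+1}$. Then the natural map $H\to\SL_4(A)$ is injective.
\end{lemma}
\begin{proof}
The subgroups $e_1(A)$ and $e_3(A)$ commute. Put
\[y_{\xi,\eta}(\zeta)=e_1(\xi)\,e_3(-\eta)\cdot e_2(\zeta)\cdot e_3(\eta)\,e_1(-\xi).\]
This element is additive in $\zeta$, and its image is
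\begin{equation}\label{eq:matrix}
1+\zeta(E_{23}+\xi E_{13}+\eta E_{24}+\xi\eta E_{14}).
\end{equation}
The elements $y_{\xi,\eta}(\zeta)$ with a fixed $\eta$ lie in one conjugate of
$\langle e_1(A),e_2(A)\rangle$, and those with a fixed $\xi$ lie in one conjugate of
$\langle e_2(A),e_3(A)\rangle$. So identities within either family can be checked on
the matrices~\eqref{eq:matrix}. In particular, each family is commutative. Moreover,
writing $\xi_0=1-\xi$, $\xi_1=\xi$, $\eta_0=1-\eta$, $\eta_1=\eta$, we have for
$\{q,q'\}=\{0,1\}$
\[y_{\xi,\eta}(\zeta)=y_{0,\eta}(\xi_0\zeta)\,y_{1,\eta}(\xi_1\zeta),\qquad
  y_{\xi,\eta}(\zeta)=y_{\xi,q}(\eta_q\zeta)\,y_{\xi,q'}(\eta_{q'}\zeta).\]
Apply these two expansions one after the other, in both orders. With
$g_{pq}=y_{p,q}(\xi_p\eta_q\zeta)$ for $p,q\in\{0,1\}$, we get
\begin{equation}\label{eq:EH}
g_{0q}\,g_{0q'}\,g_{1q}\,g_{1q'}=y_{\xi,\eta}(\zeta)=g_{0q}\,g_{1q}\,g_{0q'}\,g_{1q'}.
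\end{equation}
Therefore $g_{0q'}$ commutes with $g_{1q}$.

Choose $\xi$ so that $\xi_0$ and $\xi_1$ are units. If $r+s$ is a unit, we may take
$\zeta=r+s$, $\eta_{q'}=r/\zeta$, $\eta_q=s/\zeta$. We find that $y_{0,q'}(\xi_0r)$
commutes with $y_{1,q}(\xi_1s)$. By additivity the same holds for all $r,s\in A$.
Indeed, pick $s'$ whose residue differs from those of $-r$ and $r+s$. Then $s=s'+s''$,
where $r+s'$ and $r+s''$ are units.

Thus the four subgroups $y_{p,q}(A)$, $p,q\in\{0,1\}$, commute with one another.
By~\eqref{eq:EH} their product is the subgroup generated by all $y_{\xi,\eta}(\zeta)$.
This subgroup contains $e_2(A)$ and is normalized by $e_1(A)e_3(A)$. So every element
of $H$ has the form
\[\prod_{p,q\in\{0,1\}}y_{p,q}(\zeta_{pq})\cdot e_1(\xi)\,e_3(\eta).\]
Suppose its image is $1$. The entries $(1,2)$ and $(3,4)$ give $\xi=\eta=0$. The entries
$(1,4)$, $(1,3)$, $(2,4)$, $(2,3)$ then give in turn
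$\zeta_{11}=\zeta_{10}=\zeta_{01}=\zeta_{00}=0$.
\end{proof}

\section{Proof of the main result}
Up to and including Theorem~\ref{thm:local} we keep the following notation.
\begin{itemize}
\item $A$ is a local ring with residue field $k\neq\mathbb{F}_2$, and $R=A[X,X\inv]$.
\item $G=\E(\Phi,R)$, and $U_a$, $U$, $V_i$ are the subgroups of $G$ defined in
\S~\ref{sec:U}.
\item $T=T(A)$ and $B=\langle T,\ U_a\mid a<0\rangle$.
\item $U_J=\langle U_{a_j}\mid j\in J\rangle$ and
$L_J=\langle U_{a_j},U_{-a_j}\mid j\in J\rangle$ for $J\subseteq I$, and $L_i=L_{\{i\}}$.
\item A bar denotes the image in $\overline G=\E(\Phi,k[X,X\inv])$. The images of the
above subgroups are the analogous subgroups for the local ring $k$.
\end{itemize}

\subsection{The chamber system and its height function}
First of all,
\begin{equation}\label{eq:UB} U\cap B=1. \end{equation}
Indeed, an element of $U\cap B$ is defined over $A[X]\cap A[X\inv]=A$. Setting $X=0$
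shows that it lies in the positive unipotent subgroup of $\GG(\Phi,A)$. Setting
$X\inv=0$ shows that it lies in the opposite Borel subgroup. Now use \ref{C1}.

Let $V_i^-=\langle U_a\mid a<0,\ a\neq-a_i\rangle$. By Lemma~\ref{lem:U}(2) the set
$L_iB=L_iTV_i^-$ is a group. Hence $L_iB=BL_i$, and so $L_JB$ is a group for every $J$.
We make $\cC=G/B$ into a chamber system with a left action of $G$ by putting
\[gB\sim_ig'B\iff g\inv g'\in L_iB.\]
The $J$-residue of $gB$ is $\{glB\mid l\in L_J\}$. By Lemma~\ref{lem:U}(1) we have
$G=L_I$, so $\cC$ itself is an $I$-residue.

Let $|J|\leq3$. Since $\ell\geq3$, the set $J$ spans a proper subdiagram of the affine
Dynkin diagram, and all its components have type $\rA$. Let $S_J$ be the corresponding
product of groups $\SL_m$. By \ref{C3} there is a homomorphism
\[\psi_J\colon S_J(A)\to G\]
sending the transvections next to the diagonal to $t_{\pm a_j}(\xi)$, $j\in J$. (If
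$0\in J$, one first conjugates the relevant factor by a matrix
$\mathrm{diag}(X,\dots,X,1,\dots,1)$.) These transvections generate $S_J(A)$ because $A$
is local, so the image of $\psi_J$ is $L_J$. The upper unitriangular subgroup is mapped
isomorphically onto $U_J$, and the lower triangular subgroup is mapped into $B$.

Put $n_i=t_{a_i}(1)t_{-a_i}(-1)t_{a_i}(1)\in L_i$. By \ref{C2} these elements normalize
$T$. They satisfy the Coxeter relations modulo $T$, as one sees from monomial matrices
in $S_{\{i,j\}}(A)$. So $s_i\mapsto n_iT$ assigns to each $w\in W$ a coset of $T$, which
we also denote by $w$. By \ref{C2} we have $wU_aw\inv=U_{wa}$. In particular,
\begin{equation}\label{eq:fix}
U_a\text{ fixes the chamber }wB\text{ for all }w\in D(a).
\end{equation}

For $|J|\leq3$ the Bruhat decomposition of $S_J(k)$ and \ref{W1} give
\begin{equation}\label{eq:bruhat}
\overline L_J\subseteq\bigcup_{v\in W_J}\overline U_J\,v\,\overline B,\qquad
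wU_Jw\inv\subseteq U\ \text{ if $w$ is shortest in }wW_J.
\end{equation}
For completeness we recall the proof of the classical Birkhoff decomposition.

\begin{lemma}\label{lem:birkhoff}
$\overline G$ is the disjoint union of the sets $\overline Uw\overline B$, $w\in W$.
\end{lemma}
\begin{proof}
The set $\overline Uw\overline B\,\overline L_i=\overline Uw\overline L_i\overline B$ does
not change if $w$ is replaced by $ws_i$. Taking the shorter of the two and using
\eqref{eq:bruhat}, we see that it lies in
$\overline Uw\overline B\cup\overline Uws_i\overline B$. So the union of our sets is
stable under right multiplication by every $\overline L_i$, and therefore equals
$\overline G$.

Suppose $w'\overline B\subseteq\overline Uw\overline B$. We show that $w'=w$ by induction
on $|w|$. If $w=1$, the stabilizer of $w'\overline B$ in $\overline U$ is trivial by
\eqref{eq:UB} for $k$. By \eqref{eq:fix}, $w'$ lies in no $D(a_i)$, so $w'=1$. If
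$w\neq1$, choose $i$ with $|s_iw|<|w|$, that is, $w\in D(a_i)$. By Lemma~\ref{lem:U}(2)
and \eqref{eq:fix} we have $w'\overline B\subseteq\overline V_iw\overline B$. Since $n_i$
normalizes $V_i$, it follows that $s_iw'\overline B\subseteq\overline V_is_iw\overline B$.
By induction $s_iw'=s_iw$.
\end{proof}

We say that a chamber $gB\in\cC$ is in \emph{position} $w$ if
$\overline g\in\overline Uw\overline B$. Enumerate $W$ as $w_0=1,w_1,w_2,\dots$ in order
of nondecreasing length, and put $h(c)=n$ if $c$ is in position $w_n$. Thus $\cC^\circ$
consists of the chambers in position $1$.

\subsection{Residues and their lowest chambers}
Call $g\in G$ \emph{adapted} if $\overline g\in\overline Uw\overline T$ for some $w\in W$.
Every chamber has an adapted representative, because $B$ maps onto $\overline B$.

\begin{lemma}\label{lem:residues}
Let $\cR$ be a $J$-residue of $\cC$.
\begin{enumerate}[label=\normalfont(\arabic*)]
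\item A chamber in position $w$ is $i$-adjacent to a chamber in position $ws_i$, for
every $i\in I$. The positions of the chambers of $\cR$ form one left coset of $W_J$.
\item If $|J|\leq3$, $gB\in\cR^\circ$ and $g$ is adapted, then
$\cR^\circ=\{guB\mid u\in U_J\}$, and all these elements $gu$ are adapted.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g$ is adapted and $gB$ is in position $w$, then $gn_iB$ is in position $ws_i$. This
proves the first claim of (1).

Now let $J$ and $g$ be as in (2), and let $w$ be the position of $gB$. By the first
claim, $w$ is shortest in $wW_J$. By \eqref{eq:bruhat}, for $u\in U_J$ the element $gu$
is adapted and $guB$ is in position $w$.

An arbitrary chamber of $\cR$ has the form $c=g\psi_J(m)B$ with $m\in S_J(A)$. Over $k$
the matrix $m$ is a product of an upper unitriangular, a monomial and a lower triangular
matrix. Let $v\in W_J$ be the permutation of the monomial factor. By \eqref{eq:bruhat},
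$c$ is in position $wv$. If $c\in\cR^\circ$, then $v=1$. In this case the lower right
principal minors of $m$ are nonzero over $k$, so they are units of $A$. By Gaussian
elimination, $m$ is an upper unitriangular matrix times a lower triangular matrix over
$A$. Hence $c=guB$ with $u\in U_J$, which proves (2).

We have also proved the second claim of (1) for $|J|\leq3$. The case $|J|=1$ implies it
for all $J$.
\end{proof}

A \emph{$J$-word} is a finite sequence of letters $(j,\xi)\in J\times A$. Its
\emph{value in $G$} is the product of the elements $t_{a_j}(\xi)$, and its \emph{value in
$\St(\Phi,A[X])$} is the product of the elements $x_{a_j}(\xi)$. A \emph{short relator}
is a word that involves at most two indices $j$ and has value $1$ in $G$. Two $J$-words
are \emph{equivalent} if they differ by insertions and deletions of short relators with
indices in $J$.

\begin{lemma}\label{lem:words}
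Let $\cR$ be a $J$-residue of any rank, and let $gB\in\cR^\circ$ with $g$ adapted. To a
$J$-word $(j_1,\xi_1)\dots(j_r,\xi_r)$ assign the gallery
\[gB\sim_{j_1}gu_1B\sim_{j_2}\dots\sim_{j_r}gu_1\cdots u_rB,\qquad u_p=t_{a_{j_p}}(\xi_p).\]
This is a bijection between $J$-words and galleries in $\cR^\circ$ starting at $gB$.
Closed galleries correspond to words with value $1$ in $G$, and homotopy in $\cR^\circ$
corresponds to equivalence of words.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:residues}(2) to the $\{j\}$-residue of $gB$. It shows that the
chambers of $\cR^\circ$ that are $j$-adjacent to $gB$ are the chambers $gt_{a_j}(\xi)B$,
and that $gt_{a_j}(\xi)$ is again adapted. By \eqref{eq:UB} such a chamber determines
$\xi$. Induction on $r$ gives the bijection. By \eqref{eq:UB} again, a subgallery is
closed exactly when the corresponding subword has value $1$ in $G$. In particular, short
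loops correspond to short relators.
\end{proof}

\begin{prop}\label{prop:F}
The height function on $\cC$ satisfies \ref{F1} and \ref{F2}.
\end{prop}
\begin{proof}
Let $n$ be a non-minimal value of $h$ on a $J$-residue. By Lemma~\ref{lem:residues}(1),
$w_n$ is not shortest in $w_nW_J$. So $|w_ns_i|<|w_n|$ for some $i\in J$, and by the same
lemma this $i$ satisfies \ref{F1}.

Let $\cS$ be a $J$-residue with $|J|\leq3$. By Lemmas~\ref{lem:residues}(2)
and~\ref{lem:words} the set $\cS^\circ$ is connected, and it remains to show that a
$J$-word with value $1$ in $G$ is equivalent to the empty word. Equivalence classes of
$J$-words form a group $H_J$, so we need the injectivity of $H_J\to U_J$. For $|J|\leq2$
it holds by definition. If $|J|=3$ and some $j\in J$ is joined to neither of the other
two nodes, then the letters with index $j$ commute in $H_J$ with the remaining letters.
The claim then follows from $U_J=U_{a_j}\times U_{J\setminus\{j\}}$. Otherwise $J$ has
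type $\rA_3$, and the claim is Lemma~\ref{lem:UT}.
\end{proof}

\subsection{Galleries attached to elements of the Steinberg group}
Let $\widehat G$ be the set of pairs $(g,[\gamma])$, where $g\in G$ and $\gamma$ is a
gallery in $\cC$ from $B$ to $gB$. It is a group under
\[(g,[\gamma])\cdot(g',[\gamma'])=(gg',[\gamma\cdot g\gamma']).\]
This is the usual extension of $G$ acting on the universal cover of $\cC$. As in the
theory of group actions on complexes (cf.~\cite{Br84}), we lift elements of $G$ to
$\widehat G$ by means of their fixed points.

\begin{prop}\label{prop:lift}
There is a homomorphism $\varphi\colon\St(\Phi,R)\to\widehat G$ lifting $\pi$ with the
following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item For $a<0$ the element $\varphi(x_a(\xi))$ is represented by the gallery of length
zero.
\item For $i\in I$ the element $\varphi(x_{a_i}(\xi))$ is represented by the gallery
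$B\sim_it_{a_i}(\xi)B$.
\end{enumerate}
\end{prop}
\begin{proof}
An expression $w=s_{i_1}\cdots s_{i_r}$ defines a gallery
\[\sigma_w=(B\sim_{i_1}s_{i_1}B\sim_{i_2}\dots\sim_{i_r}wB).\]
Each Coxeter relation involves at most two generators, so $[\sigma_w]$ depends only on
$w$. On the stabilizer of $wB$ in $G$ the formula
\[\varphi_w(g)=\bigl(g,[\sigma_w\cdot(g\sigma_w)\inv]\bigr)\]
defines a homomorphism to $\widehat G$. If $g$ fixes both $wB$ and $ws_iB$, then it fixes
the step $wB\sim_iws_iB$. This step therefore cancels, and
\begin{equation}\label{eq:adjacent} \varphi_{ws_i}(g)=\varphi_w(g). \end{equation}

Let $\alpha\in\Phi$ and $f\in R$. Choose $n$ such that all exponents of $X$ in $f$ are at
most $n$. We have $D(\alpha+n\delta)\subseteq D(\alpha+m\delta)$ for $m\leq n$. So by
\eqref{eq:fix} the element $t_\alpha(f)$ fixes $wB$ for every $w\in D(\alpha+n\delta)$.
This set is nonempty by \ref{W3}, and we put
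\[\varphi(x_\alpha(f))=\varphi_w(t_\alpha(f)),\qquad w\in D(\alpha+n\delta).\]
By \ref{W2} and \eqref{eq:adjacent} the result does not depend on $w$. It does not depend
on $n$ either, since the sets $D(\alpha+n\delta)$ are nested.

Each of the relations \eqref{R1}--\eqref{R3} involves only roots from a set
$\{\alpha,\beta,\alpha+\beta\}$ with $\alpha\neq-\beta$ (possibly $\alpha=\beta$). Every
such root $\mu$ satisfies $(\alpha+\beta,\mu)>0$. Let $n$ bound all exponents of $X$ in
the relation. Applying \ref{W3} with $\lambda$ a large multiple of $\alpha+\beta$, we
find one element $w$ lying in all the sets $D(\mu+n\delta)$. On every generator occurring
in the relation, $\varphi$ then agrees with $\varphi_w\circ\pi$. As $\varphi_w$ is a
homomorphism, $\varphi$ preserves the relation.

To get (1), take $w=1\in D(a)$. To get (2), take $w=s_i\in D(a_i)$. This gives the gallery
$B\sim_is_iB\sim_it_{a_i}(\xi)B$, which is homotopic to the stated one.
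\end{proof}

\subsection{Proof of Horrocks theorem}
\begin{theorem}\label{thm:local}
Let $A$ be local with residue field different from $\mathbb{F}_2$. If
$g\in\St(\Phi,A[X])$ and $j_+(g)$ lies in the image of $j_-$, then $g$ lies in the image
of $i_+$.
\end{theorem}
\begin{proof}
Multiplying $g$ by an element of the image of $i_+$ affects neither the hypothesis nor
the conclusion. So by Corollary~\ref{cor:decomp} and Lemma~\ref{lem:U}(1) we may assume
that $g$ is the value of an $I$-word $\omega$. Let $\gamma$ be the gallery in $\cC^\circ$
that starts at $B$ and corresponds to $\omega$ by Lemma~\ref{lem:words}, with $1$ as the
adapted representative of $B$. By Proposition~\ref{prop:lift}(2), $\gamma$ represents
$\varphi(j_+(g))$.

Put $J=I\setminus\{0\}$ and let $\cR$ be the $J$-residue of $B$, so that
$\cR^\circ=\cR\cap\cC^\circ$. The image of $j_-$ is generated by the elements $x_a(\xi)$
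with $a<0$ and the elements $x_{a_j}(\xi)$ with $j\in J$. By
Proposition~\ref{prop:lift}, $\varphi(j_+(g))$ is therefore also represented by a gallery
$\gamma'$ with types in $J$, that is, by a gallery in $\cR$. It has the same ends as
$\gamma$, so its ends lie in $\cR^\circ$.

By Proposition~\ref{prop:F} we can apply Theorem~\ref{thm:descent}. Its first part lets
us assume that $\gamma'$ lies in $\cR^\circ$, so that $\gamma'$ corresponds to a $J$-word
$\omega'$. The galleries $\gamma$ and $\gamma'$ are homotopic in $\cC$. By the second
part they are homotopic in $\cC^\circ$. Hence $\omega$ and $\omega'$ are equivalent as
$I$-words.

A short relator has value $1$ in $\St(\Phi,A[X])$. This follows from \ref{C1}, since any
two of the roots $\alpha_0,\dots,\alpha_\ell$ lie in a common positive system and
$\GG(\Phi,A[X])$ embeds in $\GG(\Phi,R)$. Thus $g$ is also the value of $\omega'$. The
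index $0$ does not occur in $\omega'$, so $g$ lies in the image of $i_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be any ring as in the statement. Suppose that $g\in\St(\Phi,A[X])$ and that
$j_+(g)$ lies in the image of $j_-$. Let $g_0\in\St(\Phi,A)$ be the value of $g$ at $X=0$.
We claim that
\begin{equation}\label{eq:constant} g=i_+(g_0). \end{equation}
Indeed, let $M$ be a maximal ideal of $A$. By Theorem~\ref{thm:local} the image of
$g\cdot i_+(g_0)\inv$ in $\St(\Phi,A_M[X])$ comes from $\St(\Phi,A_M)$. This image is
trivial at $X=0$, so it is trivial. Now \eqref{eq:constant} follows from
Theorem~\ref{thm:lg}.

The map $j_+i_+=j_-i_-$ is split by evaluation at $X=1$. Hence it is injective, and so
are $i_+$ and $i_-$. If $j_+(g)=1$, then \eqref{eq:constant} gives $j_+i_+(g_0)=1$, and so
$g=1$. Thus $j_+$ is injective. Exchanging $X$ and $X\inv$ shows that $j_-$ is injective
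too. If $j_+(g)=j_-(g')$, then $g=i_+(g_0)$ by \eqref{eq:constant}, and $g'=i_-(g_0)$ by
the injectivity of $j_-$. So the square is a pullback.

Finally, $\K_2(\Phi,-)$ and, for $\Phi=\rD_\ell$, $\KO_2(2\ell,-)$ are subfunctors of
$\St(\Phi,-)$, so they inherit the injectivity of the four maps. If $g$ belongs to such a
subfunctor, then so does its value $g_0$ at $X=0$. Hence they inherit the pullback
property as well.
\end{proof}

\end{document}
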